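\documentclass[11pt,letterpaper]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{tikz}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{obs}[thm]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\del}{\mathsf{Del}}
\newcommand{\delsave}{\mathsf{DelSave}}
\newcommand{\Omit}{\mathsf{Omit}}
\newcommand{\cost}{\operatorname{cost}}

\title{Availability in Planar Graphs by Counting Edges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dvo\v{r}\'ak and Smith-Roberge recently showed that planar graphs are $2^{1/7}$-availably weakly $4$-degenerate.
That is, for each planar graph on $n$ vertices one can fix a greedy coloring procedure that yields at least $2^{n/7}$
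colorings from arbitrary lists of size five. We give a short self-contained proof, with the slightly better bound
$5^{n/16}$. The idea is that Euler's formula already provides enough spare colors, and so it suffices to limit how many
of them are spent on protecting the lists of other vertices. This amount can be bounded by an induction that has no
exceptional graphs and needs only a few reductions.
\end{abstract}

\section{Introduction}\label{sec:intro}

Planar graphs are $5$-list-colorable by a theorem of Thomassen~\cite{Tho94}, and an example of Voigt~\cite{Voi93}
shows that four colors per list are not enough. Two ways of strengthening Thomassen's theorem are relevant here.
\begin{itemize}
\item One can count the colorings. An $n$-vertex planar graph has at least $2^{n/9}$ colorings from any lists of size
five~\cite{Tho07}, and in fact at least $5^{n/4}$ of them~\cite{BGGSZ}. Postle and Smith-Roberge~\cite{PS} obtained an
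exponential bound for the more general correspondence colorings of~\cite{DP}.
\item One can ask for a greedy coloring procedure that is chosen before the lists are known. This is captured by
\emph{weak degeneracy}, a notion due to Bernshteyn and Lee~\cite{BL}. Bernshteyn, Lee, and Smith-Roberge~\cite{BLS}
proved that planar graphs are weakly $4$-degenerate, building on a proof of $5$-list-colorability by
Dvo\v{r}\'ak, Lidick\'y, and Mohar~\cite{DLM}.
\end{itemize}

The notion of \emph{availability}, suggested by Davies and Smith-Roberge~\cite{DaS}, combines the two.
Let $G$ be a (finite, simple) graph and let $f:V(G)\to\mathbb{Z}$ be a function. We call $f(v)$ the \emph{value} of $v$,
and think of $v$ as having a list of $f(v)+1$ colors. Two operations can be performed on the pair $(G,f)$.
\begin{itemize}
\item The operation $\del(v)$ removes $v$ and lowers the value of each of its neighbors by one. It is \emph{legal} if
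$f(v)\ge 0$, and its \emph{availability} is $f(v)+1$.
\item For an edge $vw$, the operation $\delsave(v,w)$ removes $v$ and lowers the value of each of its neighbors other
than $w$ by one. It is \emph{legal} if $f(v)\ge 0$ and $f(v)>f(w)$, and its \emph{availability} is $f(v)-f(w)$.
\end{itemize}
The first operation corresponds to giving $v$ any color from its list, and the second to giving it a color that is
missing from the list of $w$. In both cases, the availability is the number of choices we are guaranteed to have.

A \emph{removal sequence} for $(G,f)$ is a sequence of legal operations that removes all vertices, where each operation
acts on the pair left by the previous ones. Since values never increase, they are non-negative throughout a removal
sequence. A graph with $n$ vertices is \emph{weakly $d$-degenerate} if it has a removal sequence starting from the
constant function $d$. It is \emph{$\alpha$-availably weakly $d$-degenerate} if this sequence can be chosen so that the
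product of the availabilities is at least $\alpha^n$.

\begin{thm}[Dvo\v{r}\'ak and Smith-Roberge~\cite{DS}]\label{thm:DS}
All planar graphs are $2^{1/7}$-availably weakly $4$-degenerate.
\end{thm}

The proof in~\cite{DS} carries a lower bound on the product of the availabilities through the induction. This lower
bound is expressed by a four-term potential, and it fails for eight non-trivial small configurations, which must then be
ruled out after each reduction. We avoid both the potential and the exceptions, and obtain a slightly stronger result.

\begin{thm}\label{thm:main}
All planar graphs are $5^{1/16}$-availably weakly $4$-degenerate.
\end{thm}

Since $5^7=78125>65536=2^{16}$, Theorem~\ref{thm:main} implies Theorem~\ref{thm:DS}. The consequences drawn in~\cite{DS}
improve accordingly. For instance, by~\cite[Observation~1.4]{DS}, every $n$-vertex planar graph has a set of at least
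$n/16$ vertices on which lists of size four suffice, provided that the other lists have size five.

Our induction does not mention availability at all. We define the \emph{cost} of $\del(v)$ to be $0$ and the cost of
$\delsave(v,w)$ to be the current value of $w$. The cost of a sequence is the sum of the costs of its operations.
The following identity explains why we look for cheap sequences.

\begin{obs}\label{obs:count}
If a removal sequence for $(G,f)$ has cost $c$ and its operations have availabilities $a_1,\ldots,a_n$, then
$$\sum_{j=1}^n (a_j-1)=\sum_{v\in V(G)}f(v)-|E(G)|-c.$$
\end{obs}
\begin{proof}
Consider the sum of the current values minus the current number of edges. The operation $\del(v)$ decreases this quantity
by the current value of $v$, and $\delsave(v,w)$ decreases it by one less than that. In both cases, the decrease equals
$a-1$ plus the cost of the operation, where $a$ is its availability. At the end, the quantity is zero.
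\end{proof}

For a planar graph with all values equal to four, the right-hand side is at least $n-c$. We are going to show that
$c\le\frac34n$ can be achieved.

Let us say which ingredients come from earlier work. The boundary conditions in Definition~\ref{def:canvas} and the
treatment of chords and triangles in Section~\ref{sec:properties} follow~\cite[Theorem~6]{DLM} and its weak degeneracy
version in~\cite{BLS}. The combinations of operations that we use in Section~\ref{sec:proof} appear in the case analysis
of~\cite{DS}; here they are arranged into a single step. For ordinary degeneracy, where there are no costs, an edge count
followed by a convexity estimate was used to count colorings by Lin and Mudrock~\cite{LM}. A related counting argument
gives Yang's lower bound on the weak degeneracy of regular graphs~\cite{Yang}. Our contribution is to make the cost the
subject of the induction, and to show that it can be charged to the vertices that leave the interior of the graph.
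None of the cited results is used in the proof of Theorem~\ref{thm:main}.

\subsection{Notation and an inductive form of Theorem~\ref{thm:main}}

Let $\cost(G,f)$ denote the minimum cost of a removal sequence for $(G,f)$, or $\infty$ if there is none. We use the same
symbol for a function and its restrictions. The next observation is a version with costs of standard properties of weak
degeneracy~\cite{BL,DS}.

\begin{obs}\label{obs:basic}
Let $G$ be a graph and let $f:V(G)\to\mathbb{Z}$ be a function.
\begin{enumerate}[(i)]
\item\label{b:mono} If $H$ is a spanning subgraph of $G$ and $g\ge f$, then $\cost(H,g)\le\cost(G,f)$.
\item\label{b:split} If $B\subseteq V(G)$ and $g(v)=f(v)-|N(v)\setminus B|$ for $v\in B$, then
$$\cost(G,f)\le \cost(G-B,f)+\cost(G[B],g).$$
\item\label{b:omit} If $f(v)\ge\deg v$ for a vertex $v$, then $\cost(G,f)\le\cost(G-v,f)$.
\end{enumerate}
\end{obs}
\begin{proof}
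For \ref{b:mono}, we copy a removal sequence for $(G,f)$ to $(H,g)$. We replace $\delsave(v,w)$ by $\del(v)$ whenever
$vw\notin E(H)$ or the current value of $w$ is larger in $H$ than in $G$. Then no vertex ever has a smaller value in $H$
than in $G$, all operations are legal, and each $\delsave$ that we keep has its original cost.
For \ref{b:split}, performing a removal sequence for $(G-B,f)$ in $G$ leaves exactly the pair $(G[B],g)$.
Finally, \ref{b:omit} is the case $B=\{v\}$ of \ref{b:split}.
\end{proof}

As in~\cite{DS}, we treat \ref{b:omit} as a third operation $\Omit(v)$, which removes $v$ and changes no values. It is legal
if the value of $v$ is at least its degree, and it has cost $0$. Thus, if legal operations of the three kinds with total
cost $c$ turn $(G,f)$ into $(H,g)$, then $\cost(G,f)\le c+\cost(H,g)$. Removal sequences themselves still consist only of
$\del$ and $\delsave$ operations.

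We write $v(G)$ for $|V(G)|$. For a plane graph $G$, let $\partial G$ be the subgraph formed by the vertices and edges
incident with the outer face. The vertices of $\partial G$ are \emph{outer}, and the remaining vertices are
\emph{internal}, as are all faces but the outer one. We say that $G$ is a \emph{near-triangulation} if each of its internal
faces is bounded by a triangle; we do not require $G$ to be connected. Deleting an outer vertex from a near-triangulation
results in a near-triangulation in which all neighbors of the deleted vertex are outer.

\begin{definition}\label{def:canvas}
A \emph{canvas} is a triple $K=(G,P,I)$ such that
\begin{itemize}
\item $G$ is a near-triangulation,
\item $P\subseteq\partial G$ is a path with at most three vertices (possibly empty, and not necessarily induced), and
\item $I\subseteq V(\partial G)\setminus V(P)$ is independent in $G$, and no vertex of $I$ has three neighbors in $P$.
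\end{itemize}
For $v\in V(G)\setminus V(P)$, let
$$h_K(v)=\begin{cases}
2&\text{if $v\in I$,}\\
3&\text{if $v$ is outer and $v\notin I$,}\\
4&\text{if $v$ is internal,}
\end{cases}
\qquad\text{and}\qquad f_K(v)=h_K(v)-|N(v)\cap V(P)|.$$
We put $\cost(K)=\cost(G-V(P),f_K)$, and we let $i(K)$ be the number of internal vertices of $G$.
\end{definition}

The vertices of $P$ should be thought of as already colored. Note that $f_K$ is non-negative. Operations ``on $K$'' are
understood to be performed on the pair $(G-V(P),f_K)$.

\begin{thm}\label{thm:maintech}
Every canvas $K$ satisfies $\cost(K)\le\frac34\, i(K)$.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm:main}, assuming Theorem~\ref{thm:maintech}]
Let $G$ be a planar graph with $n$ vertices, and let $T$ be a near-triangulation containing $G$ as a spanning subgraph.
The canvas $K=(T,\emptyset,\emptyset)$ has $f_K\le 4$. By Theorem~\ref{thm:maintech} and
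Observation~\ref{obs:basic}\ref{b:mono}, there is a removal sequence for $(G,4)$ of cost at most $\frac34n$.
Let $a_1,\ldots,a_n$ be the availabilities of its operations. Since $|E(G)|\le 3n$, Observation~\ref{obs:count} gives
$$\sum_{j=1}^n(a_j-1)\ge 4n-3n-\tfrac34n=\tfrac14n.$$
All values stay between $0$ and $4$, and so $1\le a_j\le 5$. On the interval $[1,5]$ we have $a\ge 5^{(a-1)/4}$, as the
right-hand side is convex and equality holds at both ends. Hence $\prod_{j=1}^n a_j\ge 5^{n/16}$.
\end{proof}

\section{The structure of a minimal counterexample}\label{sec:properties}

Suppose that Theorem~\ref{thm:maintech} is false. For the rest of the paper, we fix a canvas $K=(G,P,I)$ with
$\cost(K)>\frac34\,i(K)$, chosen so that $v(G)$ is minimum and, subject to this, $v(P)$ is maximum.

For any subgraph $G'$ of $G$, the vertices and edges of $G'$ that lie in $\partial G$ also lie in $\partial G'$.
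Consequently, if $K'=(G',P',I')$ is a canvas with $I'\subseteq I$ and $I\cap V(G')\subseteq I'\cup V(P')$, then
$h_{K'}\le h_K$ wherever both functions are defined. We use this, together with
Observation~\ref{obs:basic}\ref{b:mono}, without further mention.

We begin with two ways of applying the minimality of $K$. Let $K'=(G',P,I')$ be a canvas such that $G'$ is a proper
induced subgraph of $G$. A \emph{reduction to $K'$} is a sequence of legal operations on $K$ that removes precisely the
vertices outside of $G'$, and lowers the value of each remaining vertex $v$ by at most $h_K(v)-h_{K'}(v)$. In other words,
a vertex may lose one unit when it turns from internal to outer, and one unit when it joins the independent set.

\begin{obs}\label{obs:reduce}
Every reduction to a canvas $K'$ has cost greater than $\frac34\bigl(i(K)-i(K')\bigr)$. In particular, no reduction has
cost zero.
\end{obs}
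\begin{proof}
The values left by the reduction are at least $f_{K'}$. If its cost is $c$, then the choice of $K$ gives
$\frac34\,i(K)<\cost(K)\le c+\cost(K')\le c+\frac34\,i(K')$. Moreover, $i(K')\le i(K)$.
\end{proof}

\begin{obs}\label{obs:cut}
Let $G=G_1\cup G_2$, where the near-triangulations $G_1$ and $G_2$ are proper induced subgraphs of $G$ and
$P\subseteq G_1$. Suppose that $V(G_1)\cap V(G_2)$ is the vertex set of a (possibly empty) path $Q\subseteq\partial G_2$
with at most three vertices. Then some vertex of $I\setminus V(G_1)$ has three neighbors in $Q$.
\end{obs}
\begin{proof}
Otherwise, both $K_1=(G_1,P,I\cap V(G_1))$ and $K_2=(G_2,Q,I\setminus V(G_1))$ are canvases. Let
$B=V(G)\setminus V(G_1)$. All edges leaving $B$ end in $Q$, and so Observation~\ref{obs:basic}\ref{b:split} shows that
$\cost(K)\le\cost(K_1)+\cost(K_2)$. No vertex is internal in both $G_1$ and $G_2$, and thus $i(K_1)+i(K_2)\le i(K)$.
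The minimality of $K$ now gives $\cost(K)\le\frac34\,i(K)$, a contradiction.
\end{proof}

\begin{lemma}\label{lemma:cycle}
The graph $\partial G$ is an induced cycle of $G$.
\end{lemma}
\begin{proof}
We have $v(G)\ge 3$, since otherwise all vertices outside of $P$ can be omitted. If the lemma is false, then either $G$ is
not $2$-connected, or $\partial G$ is a cycle with a chord. Hence $G$ is the union of two proper induced subgraphs $G_1$
and $G_2$ whose intersection $Q$ has at most one vertex in the former case, and is a chord in the latter case. When $Q$ is
a chord, we choose it to join a vertex of $P$ to a vertex of $I$ if possible.

Both $G_1$ and $G_2$ are near-triangulations, and $Q\subseteq\partial G_1\cap\partial G_2$. This is clear for a chord.
In the other case, note that a cutvertex of $G$ is outer, because the neighbors of an internal vertex lie on a cycle
around it. Moreover, the part of $G$ drawn in the closed disk bounded by a cycle of $G_j$ has all its faces bounded by
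cycles, so it is $2$-connected and contained in $G_j$. Thus, the internal faces of $G_j$ are faces of $G$.

By Observation~\ref{obs:cut}, neither $G_1$ nor $G_2$ contains $P$. It follows that $P$ has three vertices, its ends lie
in $G_1-V(Q)$ and $G_2-V(Q)$, and its middle vertex $p$ lies in $Q$. So either $Q=p$, or $Q$ is a chord $pr$ with
$r\notin V(P)$. For $j\in\{1,2\}$, let
$$P_j=Q\cup(P\cap G_j),\qquad I_j=(I\cap V(G_j))\setminus V(Q),\qquad K_j=(G_j,P_j,I_j).$$
If a vertex $v\in I_j$ had three neighbors in $P_j$, then $Q=pr$ and $pv$ would both be chords. The choice of $Q$ would
give $r\in I$, which is impossible since $v$ is adjacent to $r$. Therefore, $K_1$ and $K_2$ are canvases.

If $Q=pr$, then perform $\del(r)$ on $K$. In either case, we are left with the disjoint union of $G_1-V(P_1)$ and
$G_2-V(P_2)$, with values at least $f_{K_1}$ and $f_{K_2}$, respectively. Hence
$\cost(K)\le\cost(K_1)+\cost(K_2)\le\frac34\bigl(i(K_1)+i(K_2)\bigr)\le\frac34\,i(K)$, a contradiction.
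\end{proof}

Let $C=\partial G$. By Lemma~\ref{lemma:cycle}, each outer vertex has exactly two outer neighbors.

\begin{lemma}\label{lemma:start}
The path $P$ has three vertices. If $P=p_1p_2p_3$ and $v_1,v_2$ are the next two vertices of $C$ after $p_3$, then
$v_1\in I$ or $v_2\in I$. In particular, $v(C)\ge 4$.
\end{lemma}
\begin{proof}
If $v(P)\le 2$, then extend $P$ by one vertex $v$ to a subpath $P'$ of $C$. Since $C$ is induced,
$K'=(G,P',I\setminus\{v\})$ is a canvas, and $\del(v)$ turns $(G-V(P),f_K)$ into $(G-V(P'),f_{K'})$. The maximality of
$v(P)$ gives $\cost(K)\le\cost(K')\le\frac34\,i(K)$, a contradiction.

Suppose now that $v_1,v_2\notin I$ (these vertices may belong to $P$). As $C$ is induced, $v_1$ has no neighbor in $I$, and
so $K'=(G-p_3,\;p_1p_2,\;I\cup(\{v_1\}\setminus V(P)))$ is a canvas. Each neighbor of $p_3$ outside of $P$ is either
$v_1$, or an internal vertex of $G$ that is outer in $G-p_3$. Thus, $f_{K'}\le f_K$ on $G-V(P)$, and
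$\cost(K)\le\cost(K')\le\frac34\,i(K')\le\frac34\,i(K)$. This is again a contradiction.
\end{proof}

\begin{lemma}\label{lemma:local}
The graph $G$ has the following properties.
\begin{enumerate}[(i)]
\item\label{l:link} The neighborhood of each internal vertex induces a cycle. The neighborhood of each outer vertex induces
a path whose ends are its two neighbors in $C$.
\item\label{l:2chord} If an internal vertex $t$ has two distinct non-adjacent neighbors $a,b\in V(C)\setminus\{p_2\}$,
then $a$, $t$, and $b$ have a common neighbor in $I$.
\end{enumerate}
\end{lemma}
\begin{proof}
For \ref{l:link}, it suffices to show that every triangle $T$ of $G$ bounds an internal face. Otherwise, the set $B$ of
vertices drawn strictly inside $T$ is non-empty. Let $G_1=G-B$ and $G_2=G[B\cup V(T)]$, and note that $G_2\ne G$ since
$v(C)\ge4$. As $B\cap I=\emptyset$, this contradicts Observation~\ref{obs:cut}, with $Q$ a spanning path of $T$.

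For \ref{l:2chord}, the path $Q=atb$ cuts the disk bounded by $C$ into two closed disks. The parts of $G$ drawn in them are
near-triangulations, and they are proper induced subgraphs since $a$ and $b$ are non-adjacent. One of them contains $P$,
because $p_2\notin\{a,b\}$. The claim follows from Observation~\ref{obs:cut}.
\end{proof}

\section{Proof of Theorem~\ref{thm:maintech}}\label{sec:proof}

Let $y$ be the vertex of $\{v_1,v_2\}$ that belongs to $I$, and let $xyzw$ be the subpath of $C$ in which $x$ is the vertex
preceding $y$, so that $x\in\{p_3,v_1\}$. These four vertices are distinct, since $v(C)\ge 4$. Let $\varepsilon=0$ if
$x=p_3$, and let $\varepsilon=1$ otherwise. In the latter case $x\notin V(P)\cup I$, and the outer neighbors of $x$ are
$p_3$ and $y$. Hence the set
$$I_0=(I\setminus\{y\})\cup(\{x\}\setminus V(P))$$
is independent. Since $C$ is induced, no vertex of $C$ has three neighbors in $P$.

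\begin{lemma}\label{lemma:w}
We have $w\in I$. Moreover, $z\notin V(P)$, $f_K(z)=3$, and $f_K(y)=1+\varepsilon$.
\end{lemma}
\begin{proof}
If $w\notin I$, then $z$ has no neighbor in $I_0$, and so $K'=(G-y,\,P,\,I_0\cup(\{z\}\setminus V(P)))$ is a canvas.
Each neighbor of $y$ outside of $P$ either joins the independent set or turns from internal to outer. Thus, $\del(y)$ is a
reduction to $K'$ of cost zero, contrary to Observation~\ref{obs:reduce}.

Hence $w\in I$. This excludes $z\in V(P)$, which would force $z=p_1$ and $w=p_2$. The values of $z$ and $y$ follow from
the fact that $C$ is induced.
\end{proof}

The vertex $y$ has degree at least three, as $x$ and $z$ are non-adjacent. If $\deg y\ge4$, then let $u=y$. If $\deg y=3$,
then let $u$ be the internal neighbor of $y$. In either case, Lemma~\ref{lemma:local}\ref{l:link} shows that the
neighbors of $u$ other than $y$ induce a path $xt_1\ldots t_kz$ with $k\ge1$; see Figure~\ref{fig:step}.

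\begin{figure}[ht]\centering
\begin{tikzpicture}[scale=1,
  vert/.style={circle,draw,fill=white,inner sep=2pt},
  ind/.style={circle,draw,fill=black,inner sep=2pt}]
\begin{scope}
  \node[vert,label=above:$x$] (x) at (0,0) {};
  \node[ind,label=above:{$y=u$}] (y) at (1.3,0) {};
  \node[vert,label=above:$z$] (z) at (2.6,0) {};
  \node[ind,label=above:$w$] (w) at (3.9,0) {};
  \node[vert,label=below:$t_1$] (a) at (0.65,-1.4) {};
  \node[vert,label=below:$t_k$] (b) at (1.95,-1.4) {};
  \node[vert,label=below:$s$] (s) at (3.25,-1.4) {};
  \draw[thick] (-0.6,0)--(x)--(y)--(z)--(w)--(4.5,0);
  \draw (x)--(a)--(y)--(b)--(z)--(s)--(w);
  \draw[dashed] (a)--(b)--(s);
\end{scope}
\begin{scope}[xshift=7cm]
  \node[vert,label=above:$x$] (x) at (0,0) {};
  \node[ind,label=above:$y$] (y) at (1.3,0) {};
  \node[vert,label=above:$z$] (z) at (2.6,0) {};
  \node[ind,label=above:$w$] (w) at (3.9,0) {};
  \node[vert,label=below:$u$] (u) at (1.3,-0.75) {};
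  \node[vert,label=below:$t_1$] (a) at (0.3,-1.6) {};
  \node[vert,label=below:$t_k$] (b) at (2.3,-1.6) {};
  \node[vert,label=below:$s$] (s) at (3.4,-1.4) {};
  \draw[thick] (-0.6,0)--(x)--(y)--(z)--(w)--(4.5,0);
  \draw (x)--(u)--(z) (y)--(u) (x)--(a)--(u)--(b)--(z)--(s)--(w);
  \draw[dashed] (a)--(b)--(s);
\end{scope}
\end{tikzpicture}
\caption{The vertices near $y$ when $\deg y\ge 4$ (left) and $\deg y=3$ (right), in Case~2 below. Black vertices belong to
$I$, and dashed lines are paths. In Case~1, the vertex $t_k$ is adjacent to $w$.}\label{fig:step}
\end{figure}

\begin{lemma}\label{lemma:fan}
We have $k\ge2$, and each of $t_1,\ldots,t_k$ is either internal or equal to $p_2$. Moreover, $t_k$ is internal, and so is
$t_1$ if $\varepsilon=1$.
\end{lemma}
\begin{proof}
If $u=y$, then $k=\deg y-2\ge 2$, and all the vertices $t_j$ are internal since $C$ is induced. Hence, suppose that
$u\neq y$. If $k=1$, then $\deg u=4=h_K(u)$, and $\deg_{G-u}y=2=h_K(y)$. Thus, $\Omit(u)$ followed by $\Omit(y)$ is a
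reduction to $(G-\{y,u\},P,I\setminus\{y\})$ of cost zero, contrary to Observation~\ref{obs:reduce}.

If some $t_j\ne p_2$ were outer, then Lemma~\ref{lemma:local}\ref{l:2chord} applied to $y$, $u$, and $t_j$ would show that
$y\in I$ has a neighbor in $I$, which is impossible. Finally, $p_2$ has no outer neighbor outside of $P$. Hence
$t_k\neq p_2$, and if $\varepsilon=1$, then also $t_1\neq p_2$.
\end{proof}

Let $G'=G-\{y,u,z\}$. This is a near-triangulation, as it is obtained by repeatedly deleting an outer vertex, and all its
vertices adjacent in $G$ to $u$ or $z$ are outer in $G'$. Let $X$ be the set of those vertices among $u$, $t_1$, and $t_k$
that are internal in $G$. None of them is an internal vertex of $G'$. By Lemma~\ref{lemma:fan},
\begin{equation}\label{eq:X}
|X|=2\ \text{ if $u=y$,}\qquad\text{and}\qquad 2+\varepsilon\le|X|\le3\ \text{ if $u\ne y$.}
\end{equation}
By \emph{clearing $u$} we mean performing $\del(y)$ if $u=y$, and performing $\delsave(u,y)$ followed by $\Omit(y)$ if
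$u\ne y$. Either way, this removes $u$ and $y$, and lowers the values of the remaining neighbors of $u$ by one.

\begin{lemma}\label{lemma:clear}
Clearing $u$ in $K$ is legal and costs at most $|X|-1$. Clearing $u$ just after performing $\delsave(z,w)$ on $K$ is legal
and costs at most $|X|-2$.
\end{lemma}
\begin{proof}
If $u=y$, then $y$ has value $1+\varepsilon$ or $\varepsilon$, respectively, and the cost is $0=|X|-2$.
Suppose that $u\ne y$. By Lemma~\ref{lemma:fan}, the only possible neighbors of $u$ in $P$ are $x$ and $p_2$, and so
$f_K(u)\ge 2+\varepsilon>f_K(y)$. Thus, $\delsave(u,y)$ is legal and costs $1+\varepsilon$. It leaves $y$ with both value
and degree equal to $1+\varepsilon$, and so $\Omit(y)$ is legal. If $\delsave(z,w)$ is performed first, then the values of
$u$ and $y$ and the degree of $y$ all drop by one. Both operations remain legal, and the cost becomes $\varepsilon$.
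The bounds now follow from (\ref{eq:X}).
\end{proof}

We are ready to reach a contradiction.

\begin{proof}[Proof of Theorem~\ref{thm:maintech}]
By Lemma~\ref{lemma:local}\ref{l:link}, the neighbors of $z$ induce a path $Z$ from $y$ to $w$. This path starts with
$yt_k$ if $u=y$, and with $yut_k$ otherwise. We distinguish two cases.

\paragraph{Case 1: $t_k$ is adjacent to $w$.}
Then $t_kw$ is the last edge of $Z$. We clear $u$, after which $z$ has value two and only two neighbors, $t_k$ and $w$.
We then perform $\Omit(z)$. The vertices of $G'-V(P)$ whose values have changed are $x$ (if $\varepsilon=1$) and the
internal vertices among $t_1,\ldots,t_k$, and each of them has lost one unit. Hence, we have described a reduction to the
canvas $K'=(G',P,I_0)$. Since $|X|\le3$, Lemma~\ref{lemma:clear} shows that its cost is at most
$$|X|-1\le\tfrac34|X|\le\tfrac34\bigl(i(K)-i(K')\bigr).$$
This contradicts Observation~\ref{obs:reduce}.

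\paragraph{Case 2: $t_k$ is not adjacent to $w$.}
We claim that every outer neighbor of $t_k$ in $G$ belongs to $\{y,z,p_2\}$. Suppose that $b$ is another one. We have
$b\ne w$ by assumption, and $b\neq x$ since the path $xt_1\ldots t_kz$ is induced and $k\ge 2$. As $C$ is induced, $b$ is
adjacent to neither $y$ nor $z$. By Lemma~\ref{lemma:local}\ref{l:2chord}, the vertices $z$, $t_k$, and $b$ have a common
neighbor in $I$. However, the only neighbors of $z$ in $I$ are $y$, which is not adjacent to $b$, and $w$, which is not
adjacent to $t_k$. This proves the claim. Consequently, $t_k$ has no neighbor in $I_0$ and at most one neighbor in $P$, and
$K'=(G',P,I_0\cup\{t_k\})$ is a canvas.

We perform $\delsave(z,w)$, which is legal and costs at most two since $f_K(z)=3$ and $f_K(w)\le 2$, and then we clear $u$.
The vertices of $G'-V(P)$ whose values have changed are $x$ (if $\varepsilon=1$) and the neighbors of $u$ or $z$ that are
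internal in $G$. Since the path $xt_1\ldots t_kz$ is induced, $t_k$ is the only one of them adjacent to both $u$ and $z$.
So $t_k$ has lost two units and the others have lost one, and we have described a reduction to $K'$.

Let $s$ be the neighbor of $w$ in $Z$. This vertex is internal in $G$ and outer in $G'$. It comes after $t_k$ on $Z$, and
$t_1$ is not adjacent to $z$; hence $s\notin X$. Therefore, $i(K)-i(K')\ge|X|+1$. Since $|X|\le 3$,
Lemma~\ref{lemma:clear} shows that the cost of the reduction is at most
$$2+(|X|-2)=|X|\le\tfrac34(|X|+1)\le\tfrac34\bigl(i(K)-i(K')\bigr).$$
This contradicts Observation~\ref{obs:reduce} as well, and so no counterexample exists.
\end{proof}

\section{AI Declaration}
The proof and the text of this paper were produced by an AI system (Claude).

\end{document}
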